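\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\RSK{R_{\mathrm{SK}}}
\def\RCO{R_{\mathrm{CO}}}
\def\RFC{R_{\mathrm{FC}}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\BF{\mathbf{F}}
\def\BK{\mathbf{K}}
\def\BL{\mathbf{L}}
\def\bj{\mathbf{j}}
\def\sfM{\mathsf{M}}
\def\sfP{\mathsf{P}}
\def\sfQ{\mathsf{Q}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Ixm{\mathbf{I}(X_{\mathcal{M}})}

\title{The Public Communication Needed \\ to Achieve SK Capacity Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

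\begin{document}
\maketitle

\begin{abstract}
Csisz\'ar and Narayan asked for the least rate $\RSK$ of public communication with which $m$ terminals can generate a secret key (SK) of maximal rate from a finite memoryless source. We prove that for each fixed $m\ge4$, no algorithm approximates $\RSK$ from the source distribution, even to within one bit. Nor can an algorithm list lower bounds converging to it. In particular, $\RSK$ has no computable single-letter characterization. The proof is a reduction from the undecidability theorem for subgroup tests of Bowen, Chapman, Lubotzky and Vidick. We also disprove Chan's conjecture that compressed SK agreement is optimal for finite linear sources, using a binary linear source on which linear protocols are strictly suboptimal. On the positive side, we show that an arbitrary Type $\cS$ source needs the full rate of communication for omniscience iff each observation is a function of the others. This extends the theorem of Mukherjee, Kashyap and Sankarasubramaniam on uniform hypergraph models, and leads to a complete description of the three-terminal sources that need this rate. Whether $\RSK$ is computable for three terminals remains open.
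\end{abstract}

\section{Introduction}\label{sec:intro}

Terminals with correlated observations can agree on a secret key (SK) by talking over a public channel. This was shown for two terminals by Maurer \cite{Maurer93} and by Ahlswede and Csisz\'ar \cite{AC93}. For any number of terminals, Csisz\'ar and Narayan \cite{CN04} expressed the largest key rate, the SK capacity, as the value of a linear program. Their protocol first makes every terminal omniscient, at a communication rate denoted by $\RCO$.

Omniscience can be wasteful, and Csisz\'ar and Narayan asked for the least communication rate, $\RSK$, that achieves capacity. Tyagi \cite{Tyagi13} characterized it for two terminals. Mukherjee, Kashyap and Sankarasubramaniam \cite{MKS} obtained a multiterminal lower bound, and deduced that $\RSK=\RCO$ for ``Type $\cS$'' pairwise independent network (PIN) models on uniform hypergraphs. Subsequent work \cite{CMKZ18,CMKZ19} culminated in Chan's linear program for $\RSK$ on all hypergraph models \cite{Chan19}. For the larger class of finite linear sources, the answer has been the subject of a conjecture \cite{Chan17,Chan19}.

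\subsection{Our Contributions}

Our main result, Theorem~\ref{th:main}, shows that these solutions cannot be extended to all sources: \emph{for every fixed $m\ge4$, the function $\RSK$ is uncomputable on $m$-terminal sources.} The sources involved are memoryless, with finite alphabets and rational probabilities. There are no helpers, and the eavesdropper sees only the public channel.

The proof has two reductions. The first converts a function computation problem among $k$ parties into an SK problem with $k+1$ terminals. The second produces a three-party computation problem whose optimal rate detects whether a given list of constraints on finite permutations can be satisfied. Distinguishing satisfiable lists from those that are not even approximately satisfiable is undecidable, by the theorem underlying the refutation of the Aldous--Lyons conjecture \cite{BCLV,BCV}. We use that theorem as a black box.

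The first reduction also refutes the conjecture on finite linear sources. Theorem~\ref{th:linear} gives an explicit binary linear source with $\RSK=12$, on which linear protocols and compressed SK agreement both need a strictly larger rate.

Finally, we remove the hypergraph assumption from the main theorem of \cite{MKS}. Theorem~\ref{th:max} determines exactly when $\RSK=\RCO$ for every Type $\cS$ source, and for every source with three terminals.

\subsection{Related work}

Chan, Mukherjee, Kashyap and Zhou \cite{CMKZ18} gave necessary conditions and sufficient conditions for $\RSK=\RCO$. These match for hypergraph models, but not in general. The sufficiency part of Theorem~\ref{th:max} is an easy consequence of the Wyner common information bounds in \cite{MKS,CMKZ18}. Our contribution there is the necessity.

For finite linear sources, Chan, Kashyap, Vippathalla and Zhou \cite{CKVZ19} characterized the best \emph{linear} protocol in a one-shot setting. Courtade and Halford \cite{CH16} found that linear protocols can be suboptimal for one-shot hypergraph models, but by \cite{Chan19} this gap disappears at large block length. The gap in Theorem~\ref{th:linear} persists. It comes from the non-Fano configuration, which was used for network coding by Dougherty, Freiling and Zeger \cite{DFZ05}, and for index coding by Blasiak, Kleinberg and Lubetzky \cite{BKL11}. The idea of letting a function value serve as the key is taken from work on secure computing by Tyagi, Narayan and Gupta \cite{TNG11}.

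Undecidability is known for the exact solvability of network coding problems and for entropic and almost entropic representability \cite{Li23,KY22,Yashfe25}. Results on exact feasibility do not by themselves prevent the approximation of a rate. Uncomputable capacities are known for channels with memory \cite{EP18}. In the other direction, Braverman and Schneider \cite{BS15} proved that two-party information complexity is computable. A by-product of our proof is that the amortized communication rate of three-party function computation is not.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:max} treats the equality $\RSK=\RCO$. The reduction from function computation is given in Section~\ref{sec:red}. It is applied to linear sources in Section~\ref{sec:linear}, and to uncomputability in Section~\ref{sec:main}. Section~\ref{sec:conc} lists what remains open. The combinatorial part of the main proof is in the appendices.

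\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{CN04,MKS}. Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. Terminal $i\in\cM=[m]$ observes the $i$th component $X_i^n$ of $n$ independent copies of a finite-valued source $X_{\cM}=(X_1,\ldots,X_m)$. An \emph{interactive communication} $\BF=(F_1,F_2,\ldots)$ is a finite sequence of public messages. Each $F_j$ is a function of its sender's observations and of $F^{j-1}=(F_1,\ldots,F_{j-1})$. The rate of $\BF$ is $\frac1n$ times the logarithm of the size of its range.

A function $\BK$ of $X_{\cM}^n$ is an \emph{SK} if every terminal recovers it from $(X_i^n,\BF)$ with vanishing error probability, and $I(\BK;\BF)\to0$. Fano's inequality then gives $H(\BK|X_i^n,\BF)=o(n)$. By \cite{CN04,CZ10}, the largest achievable limit of $\frac1nH(\BK)$ is
\[
\Ixm=H(X_{\cM})-\RCO=\min_{\cP}\Delta(\cP),\qquad
\Delta(\cP)=\frac{\sum_{A\in\cP}H(X_A)-H(X_{\cM})}{|\cP|-1}.
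\]
Here $\cP$ ranges over the partitions of $\cM$ with at least two cells, and $\RCO$ is the minimum of $\sum_iR_i$ subject to
\begin{equation}\label{eq:CO}
\sum_{i\in B}R_i\ge H(X_B|X_{B^c})\qquad\text{for all }B\subsetneq\cM.
\end{equation}
The source is \emph{Type $\cS$} if the partition $\cS$ into singletons minimizes $\Delta$.

\begin{definition}
The \emph{communication complexity} $\RSK$ is the infimum of the numbers $R$ for which communication of rate at most $R+o(1)$ yields an SK with $H(\BK)\ge n\Ixm-o(n)$. A source is \emph{$\RSK$-maximal} if $\RSK=\RCO$.
\end{definition}

A diagonal argument shows that the infimum is attained. We always have $\RSK\le\RCO$. We need the following lower bound.

\begin{theorem}[{\cite[Proposition~1 and Theorem~2]{MKS}}]\label{th:MKS}
Let $\mathrm{CI}_W$ be the infimum of $\limsup\frac1nH(\BL)$ over functions $\BL$ of $X_{\cM}^n$ such that $\sum_{A\in\cP}H(X_A^n|\BL)-H(X_{\cM}^n|\BL)=o(n)$ for every minimizer $\cP$ of $\Delta$. Then $\RSK\ge\mathrm{CI}_W-\Ixm$.
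\end{theorem}

We also use privacy amplification in the following standard form; see \cite[Appendix~B]{CN04} and \cite[Chapter~17]{CK11}.

\begin{lemma}\label{lem:PA}
Let $(U_t,V_t)$, $t\in[n]$, be independent pairs, each having one of finitely many fixed distributions on finite sets. Let $F$ take at most $2^{nR}$ values, and suppose that $R+R'<\liminf\frac1nH(U^n|V^n)$. With probability tending to one, an independently chosen random binning $\varphi$ of rate $R'$ satisfies $H(\varphi(U^n))\ge nR'-o(n)$ and $I(\varphi(U^n);V^n,F)=o(1)$.
\end{lemma}

\section{$\RSK$-maximality of Type $\cS$ sources}\label{sec:max}

Put $h_i=H(X_i|X_{\cM\setminus\{i\}})$. In a PIN model whose hyperedges all have at least two vertices, every $h_i$ is zero. The next theorem shows that this is the only property of the model needed for the maximality assertion of \cite[Theorem~6]{MKS}, and that it is indispensable.

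\begin{theorem}\label{th:max}
A Type $\cS$ source is $\RSK$-maximal iff $h_i=0$ for all $i$. A three-terminal source is $\RSK$-maximal iff it is Type $\cS$ and $h_1=h_2=h_3=0$.
\end{theorem}

Necessity rests on the following bound, which holds for every source.

\begin{lemma}\label{lem:save}
If $h_i>0$, then $\RSK\le\RCO-h_i^2/H(X_i)$.
\end{lemma}

\begin{IEEEproof}
Let $(R_j)$ be optimal in \eqref{eq:CO}, so that $R_i\ge h_i$. Put $\theta=h_i/H(X_i)$ and fix $\epsilon>0$. Obtain $\tilde X_{\cM}$ from $X_{\cM}^n$ by deleting the last $\lfloor\theta n\rfloor$ symbols of $X_i^n$.

Each $j\ne i$ announces a random bin index of $X_j^n$ of rate $R_j+\epsilon$. By \eqref{eq:CO} and the Slepian--Wolf theorem, terminal $i$ can now recover $X_{\cM}^n$. It announces a random bin index of the entire tuple $\tilde X_{\cM}$, of rate $R_i-\theta h_i+\epsilon$.

Each $j\ne i$ looks for a tuple that matches $X_j^n$ and all the bin indices, and is jointly typical on each of the two segments of the block. Consider the wrong tuples that differ from the true one in exactly the components $B\subseteq\cM\setminus\{j\}$. The bin indices that can expose such a tuple have total rate at least
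\begin{equation}\label{eq:avail}
\sum_{l\in B\setminus\{i\}}R_l+R_i-\theta h_i+\epsilon.
\end{equation}
There are at most $2^{H(\tilde X_B|\tilde X_{B^c})+o(n)}$ such tuples. If $i\in B$, then $\frac1nH(\tilde X_B|\tilde X_{B^c})$ tends to $H(X_B|X_{B^c})-\theta h_i$. If $i\notin B$, it tends to
\[
H(X_B|X_{B^c})+\theta I(X_B;X_i|X_{B^c\setminus\{i\}})
\le H(X_B|X_{B^c})+\theta\bigl(H(X_i)-h_i\bigr).
\]
Since $\theta H(X_i)\le R_i$, both limits are smaller than \eqref{eq:avail}. Thus all terminals recover $\tilde X_{\cM}$ with vanishing error probability.

This tuple has entropy rate $H(X_{\cM})-\theta h_i$, and the communication has rate $\RCO-\theta h_i+m\epsilon$. Lemma~\ref{lem:PA} gives an SK of any rate below $\Ixm-m\epsilon$. Now let $\epsilon\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:max}]
By Lemma~\ref{lem:save}, every $\RSK$-maximal source has all $h_i=0$. Conversely, suppose that the source is Type $\cS$ and all $h_i=0$. For $\BL$ as in Theorem~\ref{th:MKS},
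\[
H(X_i^n|\BL)=I(X_i^n;X_{\cM\setminus\{i\}}^n|\BL)\le\sum_jH(X_j^n|\BL)-H(X_{\cM}^n|\BL)=o(n).
\]
Hence $\mathrm{CI}_W=H(X_{\cM})$, and $\RSK=\RCO$.

It remains to consider a three-terminal source that has all $h_i=0$ and is not Type $\cS$. Any two observations determine the third, so the two-cell partitions have values $H(X_1),H(X_2),H(X_3)$. We may therefore assume that
\[
\Ixm=H(X_3)<\Delta(\cS)=\tfrac12\bigl[I(X_1;X_2)+H(X_3)\bigr].
\]
Terminals $1$ and $2$ exchange their observations using random bin indices $F_1,F_2$ of rates $H(X_1|X_2)+\epsilon$ and $H(X_2|X_1)+\epsilon$. For small $\epsilon$, the total rate is
\[
H(X_{\cM})-I(X_1;X_2)+2\epsilon<H(X_{\cM})-H(X_3)=\RCO.
\]
The right-hand side also equals $H(X_1|X_3)$ and $H(X_2|X_3)$. So Lemma~\ref{lem:PA} allows us to take $I(F_1;X_3^n)\to0$ and $I(F_2;X_3^n,F_1)\to0$. Then $X_3^n$ is an SK of maximal rate, and $\RSK<\RCO$.
\end{IEEEproof}

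\section{From function computation to SK generation}\label{sec:red}

A \emph{computation problem} for $k\ge2$ parties consists of a finite-valued random variable $Z$ and functions $S_i,T_i$ of $Z$, $i\in[k]$, such that $(S_1,\ldots,S_k)$ determines $Z$. Party $i$ knows $S_i^n$ and wants $T_i^n$. Let $\RFC$ be the least rate of interactive communication that meets all these demands with vanishing error probability. No secrecy is required.

Regard $T_i$ as taking values in a finite abelian group $G_i$, and put $d=\sum_i\log|G_i|$. Let $W_i$ and $C_i$ be uniform on $G_i$, independent of each other and of everything else. Write $C=(C_1,\ldots,C_k)$ and $W=(W_1,\ldots,W_k)$. The \emph{associated source} has $k+1$ terminals:
\begin{equation}\label{eq:source}
X_i=(C,S_i,W_i)\quad(i\in[k]),\qquad X_{k+1}=D=(T_i+W_i)_{i\in[k]}.
\end{equation}

\begin{proposition}\label{prop:red}
The associated source has $\Ixm=d$ and $\RSK\le d+\RFC$. Conversely, if a capacity-achieving communication $\BF$ has rate at most $d+R+o(1)$, then $\BL=(C^n,\BF)$ satisfies
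\begin{equation}\label{eq:star}
I(\BL;Z^n)\le nR+o(n),\qquad H(T_i^n|S_i^n,\BL)=o(n)\quad\text{for all }i\in[k].
\end{equation}
\end{proposition}

\begin{IEEEproof}
We suppress the superscript $n$ on sequences. The partition that isolates terminal $k+1$ gives $\Ixm\le d$. To attain this, the first $k$ terminals solve the computation problem. Terminal $i$ then announces $\hat T_i+W_i+C_i$, where $\hat T_i$ is its estimate of $T_i$. All terminals can now recover $D$. The first stage depends only on $Z$, which is independent of $D$. The messages of the second stage are independent of $(Z,W)$. So $D$ is an SK of rate $d$.

For the converse, we have $H(\BK|\BF)\ge nd-o(n)$ and $H(\BK|D,\BF)=o(n)$. Hence the middle term in
\[
nd=I(D;\BF)+I(D;\BK|\BF)+H(D|\BK,\BF)
\]
is $nd-o(n)$. It follows that
\begin{equation}\label{eq:D}
I(D;\BF)=o(n),\qquad H(D|\BK,\BF)=o(n),\qquad H(D|X_i,\BF)=o(n)\quad\text{for all }i.
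\end{equation}
A message $F_j$ from terminal $k+1$ has $H(F_j|F^{j-1})=I(F_j;D|F^{j-1})$. By \eqref{eq:D}, these entropies sum to $o(n)$.

Fix $i\in[k]$ and let $V=(Z,(W_l)_{l\ne i})$. The quantity $I(W_i;V|C,S_i,F^j)$ is zero at $j=0$. A message from one of the first $k$ terminals cannot increase it, since given the conditioning variables that message is a function of $W_i$ alone or of $V$ alone. A message from terminal $k+1$ increases it by at most $H(F_j|F^{j-1})$. Therefore $I(W_i;V|S_i,\BL)=o(n)$.

The pair $(V,C)$ determines $T_i$, and also $X_l$ for any $l\in[k]\setminus\{i\}$. So \eqref{eq:D} gives $H(W_i|V,\BL)=o(n)$, and hence
\begin{equation}\label{eq:mask}
H(W_i|S_i,\BL)=o(n).
\end{equation}
Also, \eqref{eq:D} gives $H(T_i|W_i,S_i,\BL)=o(n)$. This proves the second part of \eqref{eq:star}. The first follows from \eqref{eq:mask} and
\[
H(\BF)\ge I(\BF;Z,W|C)=I(\BL;Z)+nd-H(W|Z,\BL).
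\]
\end{IEEEproof}

\section{Finite linear sources}\label{sec:linear}

In a \emph{finite linear source}, each $X_i$ is a linear function of a uniformly random vector over a finite field. A protocol is \emph{linear} if $\BF$ is a linear function of $X_{\cM}^n$ over that field. In \emph{compressed SK agreement}, as formulated in \cite{Chan19}, terminal $i$ replaces $X_i$ by an arbitrary function $X_i'$ of $(X_i,Q)$, where $Q$ is a time-sharing variable. The terminals then run the omniscience protocol on the new source. This scheme is optimal for hypergraph models, and Chan conjectured that it is optimal for all finite linear sources \cite{Chan17}, \cite[Section~I]{Chan19}.

\begin{theorem}\label{th:linear}
There is a linear source over $\F_2$ with $11$ terminals, $\Ixm=8$ and $\RSK=12$, for which the least capacity-achieving rate of linear protocols and that of compressed SK agreement both exceed $12$.
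\end{theorem}

\begin{IEEEproof}
Let $Z=(Z_1,Z_2,Z_3,U_1,U_2,U_3,V)$ consist of seven independent uniform bits. There are ten parties, as follows. Each of the first two columns describes three parties, one for each $i$, with $\{i,j,l\}=\{1,2,3\}$.
\[
\begin{array}{l|cccccc}
\text{knows}&(Z_j,Z_l)&(U_i,V)&(Z_1,Z_2,Z_3)&(U_1,U_2,U_3)&Z&\text{nothing}\\\hline
\text{wants}&U_i&Z_i&V&V&\text{nothing}&\text{nothing}
\end{array}
\]
The associated source is linear over $\F_2$, with $d=8$.

Read $n$-bit strings as residues modulo $2^n+1$. The party knowing $Z^n$ announces the three residues $U_i^n-Z_j^n-Z_l^n$, and the residue $V^n-Z_1^n-Z_2^n-Z_3^n$. This meets every demand. For the fourth column, note that $U_1^n+U_2^n+U_3^n-2V^n$ becomes public and the modulus is odd. So $\RFC\le4$. On the other hand, \eqref{eq:star} implies
\[
H(Z^n|\BL)\le H(Z_1^n,Z_2^n,Z_3^n|\BL)+o(n)\le3n+o(n),
\]
and so $R\ge4$. By Proposition~\ref{prop:red}, $\RSK=12$.

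\emph{Linear protocols.} Suppose their infimal rate is $12$. By a diagonal argument, \eqref{eq:star} holds with $R=4$ and $\BL$ linear in $(Z^n,W^n,C^n)$. Given $\BL$, the vector $Z^n$ is uniform on a coset of a fixed subspace. Let $(z_1,z_2,z_3,u_1,u_2,u_3,v)$ be uniform on this subspace. Then $(z_1,z_2,z_3)$ ranges over a subspace of $\F_2^{3n}$ of codimension $o(n)$.

For linear functions of this random vector, write $x\approx y$ if $H(x-y)=o(n)$. If $H(x|y)=o(n)$, then $x\approx My$ for some matrix $M$. Thus $v\approx y_1+y_2+y_3$ with $y_i=A_iz_i$. Also $z_i\approx M_iv+N_iu_i$, where $u_i$ is approximately a linear function of $(z_j,z_l)$. Comparing coefficients of $z_i$ shows that $M_iA_i-I$ has rank $o(n)$. Hence $M_i$ and $A_i$ have rank $n-o(n)$, and $N_iu_i\approx M_i(y_j+y_l)$. The right-hand side has entropy $n-o(n)$, so
\[
H(u_i|y_j+y_l)=o(n).
\]
Over $\F_2$, the three sums $y_j+y_l$ add to zero. Therefore $H(u_1,u_2,u_3)\le2n+o(n)$. But up to entropy $o(n)$, the $u_i$ determine $v$ and then all the $z_i$. This is a contradiction.

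\emph{Compressed SK agreement.} We may let $Q$ range over the finitely many tuples of partitions of the alphabets. By compactness, the best capacity-achieving rate is attained. Suppose it is $12$, and write $X'=(Q,X_{\cM}')$. Then $I(X';C,Z,W)=H(X'_{\cM}|Q)=12+8$.

One terminal observes only $C$, so the argument for \eqref{eq:D} also gives $H(C^n|\BK,\BF)=o(n)$. Since $(\BK,\BF)$ is a function of the compressed sequence, this and \eqref{eq:star}, \eqref{eq:mask} yield $H(C|X')=0$ and $H(T_i,W_i|S_i,X')=0$. The chain rule now gives $I(X';Z)=20-8-8=4$.

Given any value of $X'$, therefore, $(Z_1,Z_2,Z_3)$ is uniform, and each demand is a function of the corresponding party's observation. By the first three columns of the table, flipping any $Z_i$ flips $V$. So $V=Z_1\oplus Z_2\oplus Z_3$, and then $U_i=Z_j\oplus Z_l$, up to constants. Flipping all three $Z_i$ changes $V$ but none of the $U_i$, which contradicts the fourth column.
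\end{IEEEproof}

\section{Uncomputability of $\RSK$}\label{sec:main}

We now state the main result.

\begin{theorem}\label{th:main}
Fix $m\ge4$. There is an algorithm that takes a Turing machine $\sfM$ and a positive integer $\Lambda$, and outputs an $m$-terminal source with rational probabilities, together with integers $r_0,r_1$, such that the following hold for $r=r_0+r_1\log3$.
\begin{itemize}
\item[(a)] If $\sfM$ halts, then $\RSK=r$ for every $\Lambda$.
\item[(b)] If $\sfM$ does not halt, then $\RSK>r$ for all sufficiently large $\Lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $m\ge4$. No algorithm can, given an $m$-terminal source with rational probabilities, list rational numbers whose supremum is $\RSK$. No algorithm can approximate $\RSK$ to within one bit.
\end{corollary}

\begin{IEEEproof}
Run an algorithm of the first kind in parallel for $\Lambda=1,2,\ldots$, and stop on finding a listed number larger than the corresponding $r$. This procedure stops iff $\sfM$ does not halt, which is impossible.

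Grouping $N$ samples into one multiplies $\RSK$ by $N$. So an algorithm of the second kind would approximate $\RSK$ to within $1/N$ for every $N$, and would give one of the first kind.
\end{IEEEproof}

The corollary excludes the usual form of a single-letter answer: a minimum of a rational combination of entropies, over auxiliary variables with computably bounded alphabets, subject to finitely many non-strict inequalities between such combinations. By compactness, a minimum of this form can be approached from below by an algorithm.

The proof of Theorem~\ref{th:main} passes through the following notion.

\begin{definition}\label{def:system}
A \emph{check system} consists of finite sets $\cI$ and $\cO$ of \emph{inputs} and \emph{outputs}, and a list of \emph{checks} $(q_\ell,p_\ell)$, $\ell\in[w]$. Each $q_\ell$ and $p_\ell$ is a linear map from $\cJ=\F_3^{\cI}\times\F_3^{\cO}$ to a finite vector space over $\F_3$. For $\bj=(j_1,\ldots,j_n)\in\cJ^n$, put
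\[
\Theta(\bj)=\frac1n\sum_{\ell=1}^w\sum_{t=1}^n\bigl(\mathbb{I}\{p_\ell(j_t)=0\}-\mathbb{I}\{q_\ell(j_t)=0\}\bigr).
\]
A \emph{solution} is a linear map $\Phi:\F_3^{\cI\times[n]}\to\F_3^{\cO\times[n]}$, for some $n$, with permutations $\pi_\ell$ of $[n]$, such that every $\bj=(e,\Phi e)$ satisfies
\begin{equation}\label{eq:sol}
p_\ell(j_{\pi_\ell(t)})=0\ \Longrightarrow\ q_\ell(j_t)=0\qquad\text{for all }\ell,t.
\end{equation}
An \emph{$\eta$-approximate solution} is an arbitrary map $f:\F_3^{\cI\times[n]}\to\F_3^{\cO\times[n]}$, for some $n$, such that, with $e$ uniform,
\begin{equation}\label{eq:approx}
\E_e\,\Theta\bigl(\delta,f(e+\delta)-f(e)\bigr)\le\eta\qquad\text{for every }\delta\in\F_3^{\cI\times[n]}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:system}
There is an algorithm that maps a Turing machine $\sfM$ to a check system with the following properties. If $\sfM$ halts, the system has a solution. If the system has an $\eta$-approximate solution for every $\eta>0$, then $\sfM$ halts.
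\end{proposition}

This is proved in Appendix~\ref{app:system}. We next turn a check system and an integer $\Lambda$ into a computation problem.

Let $J=(E,P)$ be uniform on $\F_3^{\cI}\times\F_3^{\cO}$. For each $\ell$, let $Y_\ell$ be a table indexed by the codomain of $q_\ell$, and $Y'_\ell$ a table indexed by the codomain of $p_\ell$. Every cell holds $\Lambda$ uniform bits, independent of all else. Write $Y=(Y_\ell)_\ell$, $Y'=(Y'_\ell)_\ell$ and $Z=(J,Y,Y')$. The three parties are given by
\begin{equation}\label{eq:problem}
\begin{aligned}
S_1&=Y,&T_1&=Y',\\
S_2&=\bigl(J,(Y'_\ell[p_\ell(J)])_\ell\bigr),\qquad&T_2&=(Y_\ell[q_\ell(J)])_\ell,\\
S_3&=(E,Y,Y'),&T_3&=P.
\end{aligned}
\end{equation}
Put $\rho=H(P)+H(Y')$. At this rate, the demands of parties $1$ and $3$ will force the transcript and the tables to be nearly independent of $E$. The same tables must then serve party $2$ for many sequences $J^n$. Two such sequences cannot together demand many more cells than they read, and $\Theta$ measures this excess.

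\begin{lemma}\label{lem:complete}
If the system has a solution, then $\RFC\le\rho$.
\end{lemma}

\begin{IEEEproof}
Work in blocks of the length $n$ of the solution. Party $2$ announces $P^n-\Phi E^n$, from which party $3$ recovers $P^n$. The announcement confines $J^n$ to a known coset of the graph of $\Phi$. By \eqref{eq:sol} and linearity, there are publicly known maps $\psi_{\ell,t}$ such that $q_\ell(J_t)=\psi_{\ell,t}(p_\ell(J_{\pi_\ell(t)}))$ on this coset.

As in the precomputation of oblivious transfer \cite{Beaver95}, party $3$ now announces
\[
Y'_{\ell,\pi_\ell(t)}[a]\oplus Y_{\ell,t}[\psi_{\ell,t}(a)]\qquad\text{for all }\ell,t,a,
\]
where the second subscript is the time index. Party $1$ recovers every cell of $Y'^n$. Party $2$ recovers its demand by taking $a=p_\ell(J_{\pi_\ell(t)})$. There are no errors, and the rate is $\rho$.
\end{IEEEproof}

\begin{lemma}\label{lem:sound}
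Suppose that finite-valued random variables $\BL$ satisfy \eqref{eq:star} for the problem \eqref{eq:problem}. Then $R\ge\rho$. If $R=\rho$, the system has an $\eta$-approximate solution with $\eta=(2\log|\cJ|+4)/\Lambda$.
\end{lemma}

\begin{IEEEproof}
The conditions for parties $1$ and $3$ give $H(Z^n|E^n,Y^n,\BL)=o(n)$. Thus
\[
I(\BL;Z^n)=n\rho+I(\BL;E^n,Y^n)-o(n),
\]
and $R\ge\rho$. Now let $R=\rho$, so that $I(\BL;E^n,Y^n)=o(n)$. Since $H(Y'^n|Y^n,\BL)=o(n)$, we obtain
\begin{equation}\label{eq:indep}
I(Y^n;\BL)=o(n),\qquad I(E^n;\BL,Y^n,Y'^n)=o(n).
\end{equation}
We will use the list form of Fano's inequality. If $U$ is uniform and $A_V$ is a set of density at most $2^{-\epsilon n}$ determined by $V$, then
\begin{equation}\label{eq:fano}
\Pr[U\in A_V]\le\frac{I(U;V)+1}{\epsilon n}.
\end{equation}

For $\bj\in\cJ^n$, let $\sfP(\bj)$ be the set of $wn$ cells of $Y'^n$ that party $2$ reads when $J^n=\bj$. Let $\sfQ(\bj)$ be the set of $wn$ cells of $Y^n$ that it wants. Counting common cells gives
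\begin{equation}\label{eq:cells}
|\sfQ(\bj)\cup\sfQ(\bj')|-|\sfP(\bj)\cup\sfP(\bj')|=n\Theta(\bj'-\bj).
\end{equation}
For a value $(l,y,y')$ of $(\BL,Y^n,Y'^n)$, let $\cG(l,y,y')$ consist of those $\bj$ for which the following probability is defined and satisfies
\[
\Pr\bigl[T_2^n=y_{\sfQ(\bj)}\bigm|S_2^n=(\bj,y'_{\sfP(\bj)}),\ \BL=l\bigr]\ge2^{-n}.
\]
Since $H(T_2^n|S_2^n,\BL)=o(n)$, Markov's inequality shows that $J^n\in\cG(\BL,Y^n,Y'^n)$ with probability $1-o(1)$.

Put $\eta_0=(2\log|\cJ|+3)/\Lambda$. Call $(l,y,y')$ \emph{bad} if $\cG(l,y,y')$ contains $\bj,\bj'$ with $\Theta(\bj'-\bj)>\eta_0$. For fixed $l$, any $y$ that occurs in a bad triple is determined by:
\begin{itemize}
\item the pair $\bj,\bj'$;
\item the cells of $y'$ in $\sfP(\bj)\cup\sfP(\bj')$;
\item two indices into lists of size at most $2^n$, identifying $y_{\sfQ(\bj)}$ and $y_{\sfQ(\bj')}$;
\item the cells of $y$ outside $\sfQ(\bj)\cup\sfQ(\bj')$.
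\end{itemize}
By \eqref{eq:cells}, these $y$ form a set of density at most $|\cJ|^{2n}2^{2n}2^{-\Lambda n\eta_0}=2^{-n}$. By \eqref{eq:indep} and \eqref{eq:fano}, the random triple is bad with probability $o(1)$.

Fix $\epsilon=(4w\Lambda)^{-2}$. With probability $1-o(1)$, the projection of $\cG(\BL,Y^n,Y'^n)$ onto the input coordinates contains $E^n$. So, again by \eqref{eq:indep} and \eqref{eq:fano}, it has density greater than $2^{-\epsilon n}$ with probability $1-o(1)$. For some $n$, there is therefore a set $\cG\subseteq\cJ^n$ whose projection $A$ has density greater than $2^{-\epsilon n}$, and such that $\Theta(\bj'-\bj)\le\eta_0$ for all $\bj,\bj'\in\cG$.

Let $\mu$ be the mean Hamming distance, over the $n$ time indices, from a uniform $e$ to $A$. McDiarmid's inequality \cite{McD89} gives $2^{-\epsilon n}\le\exp(-2\mu^2/n)$, so $\mu\le n\sqrt\epsilon$. For each $e$, choose a member of $\cG$ whose input part is nearest to $e$, and let $f(e)$ be its output part. Changing one symbol changes $\Theta$ by at most $2w/n$, and both $e$ and $e+\delta$ are uniform. Hence the left-hand side of \eqref{eq:approx} is at most $\eta_0+4w\sqrt\epsilon=\eta$.
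\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Take the system of Proposition~\ref{prop:system} and the problem \eqref{eq:problem}. Add $m-4$ parties that know and want nothing. Output the associated source \eqref{eq:source} and $r=d+\rho$, which has the stated form.

Proposition~\ref{prop:red} and Lemma~\ref{lem:sound} give $\RSK\ge r$. If $\sfM$ halts, Lemma~\ref{lem:complete} gives $\RSK\le d+\RFC\le r$. If $\RSK=r$ for arbitrarily large $\Lambda$, then Lemma~\ref{lem:sound} gives $\eta$-approximate solutions for every $\eta>0$, since the system does not depend on $\Lambda$. In that case $\sfM$ halts.
\end{IEEEproof}

The transcript of a computation protocol of rate $R$ also satisfies \eqref{eq:star}. So the same proof establishes Corollary~\ref{cor:main} for $\RFC$ with three parties.

\section{Concluding remarks}\label{sec:conc}

Although SK capacity is the value of a linear program, the communication needed to achieve it is uncomputable once there are four terminals. Exact computable answers must therefore be confined to special classes, such as the hypergraph models of \cite{Chan19}.

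We have not settled computability for three terminals. Our proof needs three parties for the computation problem and one more terminal to hold the key. The sources in Theorem~\ref{th:main} are also nonlinear, because of the table look-ups, so computability for finite linear sources is open. Theorem~\ref{th:linear} shows that an algorithm for that class would have to account for nonlinear protocols. Finally, Theorem~\ref{th:max} leaves open the description of $\RSK$-maximal sources that have at least four terminals and are not Type $\cS$.

\appendices

\section{Proof of Proposition~\ref{prop:system}}\label{app:system}

Let $\cW$ be a finite subset of a finitely generated free group, and let $\cD$ be a family of subsets of $\cW$. In a right action of the group on $[n]$, call a point $t$ \emph{good} if $\{g\in\cW:tg=t\}\in\cD$.

\begin{theorem}[Bowen, Chapman, Lubotzky and Vidick \cite{BCLV}; Bowen, Chapman and Vidick \cite{BCV}]\label{th:AL}
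There is an algorithm that maps a Turing machine $\sfM$ to such a pair $(\cW,\cD)$ with the following properties. If $\sfM$ halts, some action on a nonempty finite set has only good points. If $\sfM$ does not halt, the supremum over finite actions of the fraction of good points is less than $1$.
\end{theorem}

This is \cite[Theorem~1.1]{BCV}, a strengthening of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIPRE}, combined with the passage from tailored games to subgroup tests in the second main theorem of \cite{BCLV}. A subgroup test there is a distribution on finitely many challenges. We take their conjunction, which preserves both conclusions.

We also need a stable form of the Greenwell--Lov\'asz theorem on colourings of powers of a triangle \cite{GL74}. Results of this kind, and the Fourier method for them, are due to Alon, Dinur, Friedgut and Sudakov \cite{ADFS04}. A proof of the version below is in Appendix~\ref{app:dict}.

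\begin{lemma}\label{lem:dict}
Let $f:\F_3^N\to\F_3$. Let $e\in\F_3^N$ and $\delta\in\{\pm1\}^N$ be independent and uniform, and put $\epsilon=\Pr[f(e+\delta)=f(e)]$. There are $i\in[N]$, $a\in\{\pm1\}$ and $b\in\F_3$ such that $\Pr[f(e)\ne ae_i+b]\le11\sqrt\epsilon$.
\end{lemma}

\subsection{The check system}

Take $(\cW,\cD)$ from Theorem~\ref{th:AL}. Enlarge $\cW$ so that it contains $1$, the generators and their inverses, and is closed under taking prefixes. Adjust $\cD$ so that the good points are unchanged. Choose $\nu$ with $2^\nu>2|\cW|$, and put $\cV=\cW\times\{0,1,\ldots,\nu\}$. We abbreviate $(g,0)$ to $g$.

A \emph{product rule} is a triple in $\cV^3$ of one of the forms
\[
(g,h,gh)\ \text{ with }g,h,gh\in\cW,\qquad (g,(1,i),(g,i)),\qquad (v,1,v).
\]
A vector $x\in\F_3^{\cV}$ is \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(A1)] If $x_1=0$, then $x_{(1,i)}=0$ for all $i$.
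\item[(A2)] If no coordinate of $x$ is zero, then the set
\[
K(x)=\{g\in\cW:\ x_{(g,i)}/x_g=x_{(1,i)}/x_1\text{ for all }i\}
\]
belongs to $\cD$, and $x_g=x_1$ for all $g\in K(x)$.
\end{itemize}
The zero vector is admissible, and $x$ is admissible iff $-x$ is.

Let $\kappa$ range over the product rules and the inadmissible vectors. An element of $\cJ$ has coordinates $x=(x_v)_{v\in\cV}$, $x'=(x'_v)_{v\in\cV}$, and a pair $(s_\kappa,s'_\kappa)$ for each $\kappa$. The inputs are $x_1$, $x'_1$ and the $s_\kappa$. All other coordinates are outputs. The \emph{parents} of the outputs $x_v$, $x'_v$, $s'_\kappa$ are $x_1$, $x'_1$, $s_\kappa$, respectively.

Number the outputs $\gamma=0,\ldots,u-1$, and put $\omega_\gamma=(u+1)^u+(u+1)^\gamma$. There are three kinds of checks.
\begin{itemize}
\item For each output $\gamma$, there are $2\omega_\gamma$ copies of the \emph{anchor} check, in which $p$ is that output and $q$ is its parent.
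\item For each product rule $\kappa=(a,b,c)$, there is the check $q=(s_\kappa,\,x_c+x'_a)$, $p=(s'_\kappa,\,x_b+x'_1)$.
\item For each inadmissible vector $\kappa$, there is the check $q=(s_\kappa,\,x)$, $p=(s'_\kappa,\,x\bmod\F_3\kappa)$.
\end{itemize}
This system is computable from $\sfM$.

For a sequence in $\cJ^n$, we use the same letters for the corresponding vectors in $\F_3^n$, and write $x(t)\in\F_3^{\cV}$ for the value of $x$ at time $t$. A \emph{signed permutation matrix} $\Sigma$ acts by $(\Sigma z)_t=\pm z_{\sigma(t)}$, where $\sigma$ is its underlying permutation and the sign depends on $t$.

\subsection{A halting machine gives a solution}

Take an action on $[n]$ with only good points. Join $t$ to $tg$ whenever $g\in\cW$ and $tg\ne t$. This graph has degree at most $2|\cW|$, so it has a proper colouring $\chi=(\chi_1,\ldots,\chi_\nu):[n]\to\{\pm1\}^\nu$. Put $\chi_0=1$ and
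\[
(\Sigma_{(g,i)}z)_t=\chi_i(tg)\,z_{tg}.
\]
Then $\Sigma_a\Sigma_b=\Sigma_c$ for every product rule. Define $\Phi$ by $x_v=\Sigma_vx_1$ and $x'_v=\Sigma_vx'_1$, together with $s'_\kappa=\Sigma_a^{-1}s_\kappa$ for $\kappa=(a,b,c)$, and $s'_\kappa=s_\kappa$ for inadmissible $\kappa$.

Each output is a signed permutation of its parent, so the anchors satisfy \eqref{eq:sol}. For a product rule we have $x_c+x'_a=\Sigma_a(x_b+x'_1)$, so \eqref{eq:sol} holds with the underlying permutation of $\Sigma_a$.

Finally, each $x(t)$ is admissible. Condition (A1) is immediate. When no coordinate vanishes, $K(x(t))=\{g\in\cW:\chi(tg)=\chi(t)\}=\{g\in\cW:tg=t\}$, which gives (A2). For inadmissible $\kappa$, therefore, $x(t)\in\F_3\kappa$ forces $x(t)=0$. So the remaining checks satisfy \eqref{eq:sol} with the identity permutation.

\subsection{Approximate solutions force the machine to halt}

Take $\eta$-approximate solutions $f$ with $\eta\to0$. Here $o(n)$ denotes $n$ times a quantity that tends to zero with $\eta$, uniformly in $n$ and $\delta$. We write $\Sigma\approx\Sigma'$ if two matrices differ in $o(n)$ rows. On signed permutation matrices, this relation respects products and inverses.

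\emph{Step 1: Each output symbol copies one input symbol.} Average \eqref{eq:approx} over $\delta\in\{\pm1\}^{\cI\times[n]}$. Every $q_\ell$ includes an input coordinate, so it never vanishes. Every output is the map $p$ of an anchor. Hence
\[
\sum_{\gamma,t}\Pr\bigl[f_{\gamma,t}(e+\delta)=f_{\gamma,t}(e)\bigr]\le\eta n.
\]
By Lemma~\ref{lem:dict}, each $f_{\gamma,t}(e)$ is approximated by $\pm e_{\phi(\gamma,t)}$ plus a constant, for some $\phi(\gamma,t)\in\cI\times[n]$. By the Cauchy--Schwarz inequality, the error probabilities sum to at most $11n\sqrt{u\eta}$. Define $(\Phi e)_{\gamma,t}=\pm e_{\phi(\gamma,t)}$ with the same signs. The constants cancel in \eqref{eq:approx}, and we get
\begin{equation}\label{eq:lin}
n\Theta(\delta,\Phi\delta)\le o(n)\qquad\text{for every }\delta\in\F_3^{\cI\times[n]}.
\end{equation}

\emph{Step 2: Each output is a signed permutation of its parent.} For $y\in\cI\times[n]$, let $n_\gamma(y)=|\{t:\phi(\gamma,t)=y\}|$. Let $\bar n_\gamma(y)$ be $1$ if the first component of $y$ is the parent of $\gamma$, and $0$ otherwise. The integers
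\[
\mathrm{ex}(y)=\sum_\gamma\omega_\gamma\bigl(n_\gamma(y)-\bar n_\gamma(y)\bigr)
\]
sum to zero. Let $U=\{y:\mathrm{ex}(y)>0\}$, and take $\delta=0$ on $U$ and $\delta=1$ elsewhere.

The anchors contribute $2\sum_{y\in U}\mathrm{ex}(y)$ to \eqref{eq:lin}. The other checks together contribute at least $-|U|$, because the map $q$ of each includes its own input $s_\kappa$. Since $|U|\le\sum_{y\in U}\mathrm{ex}(y)$, this last sum is $o(n)$. Thus $\mathrm{ex}(y)=0$ for all but $o(n)$ points $y$.

At such a point, $\sum_\gamma\omega_\gamma n_\gamma(y)\le\sum_\gamma\omega_\gamma<(u+1)^{u+1}$, and so $\sum_\gamma n_\gamma(y)\le u$. Comparing digits in base $u+1$ gives $n_\gamma(y)=\bar n_\gamma(y)$ for every $\gamma$. So $\phi(\gamma,\cdot)$ hits all but $o(n)$ positions of the parent of $\gamma$. After changing $o(n)$ rows of $\Phi$, which preserves \eqref{eq:lin}, every output is a signed permutation of its parent. Write $x_v=\Sigma_vx_1$ and $x'_v=\Sigma'_vx'_1$, with $\Sigma_1=\Sigma'_1=I$. The anchors now contribute exactly zero to \eqref{eq:lin}.

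\emph{Step 3: The other checks hold separately.} Fix $\kappa$. Let $s_\kappa$ be the zero vector, and let every other $s_{\kappa'}$ be the all-one vector. Only the check indexed by $\kappa$ then contributes to \eqref{eq:lin}.

If $\kappa=(a,b,c)$, take $x_1=z$ and $x'_1=-\Sigma_bz$. Then $p$ vanishes at every time, so $(\Sigma_c-\Sigma'_a\Sigma_b)z$ has $o(n)$ nonzero entries. Averaging over $z\in\F_3^n$ gives $\Sigma_c\approx\Sigma'_a\Sigma_b$. The rules $(v,1,v)$ give $\Sigma'_v\approx\Sigma_v$. Therefore
\begin{equation}\label{eq:rules}
\Sigma_a\Sigma_b\approx\Sigma_c\qquad\text{for every product rule }(a,b,c).
\end{equation}
If $\kappa$ is an inadmissible vector, its contribution is $|\{t:x(t)=\pm\kappa\}|$. So for every choice of $x_1$, all but $o(n)$ of the vectors $x(t)$ are admissible.

\emph{Step 4: Almost all points are good.} Let each generator $g$ act on $[n]$ from the right by the underlying permutation of $\Sigma_g$. By \eqref{eq:rules} and induction on word length, for each $g\in\cW$ the underlying permutation of $\Sigma_g$ sends all but $o(n)$ points $t$ to $tg$.

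Take $x_1$ uniform on $\F_3^n$. At any point moved by the underlying permutation of $\Sigma_{(1,i)}$, condition (A1) fails with probability at least $2/9$. Hence $\Sigma_{(1,i)}\approx\mathrm{diag}(\chi_i)$ for some $\chi_i:[n]\to\{\pm1\}$. By \eqref{eq:rules}, outside a fixed set of $o(n)$ times we have, for every $x_1$ and all $g,i$,
\[
x_g(t)=\pm x_1(tg),\qquad x_{(g,i)}(t)=\chi_i(tg)\,x_g(t),
\]
where the signs do not depend on $x_1$.

Now take $x_1$ uniform on $\{\pm1\}^n$. At such a time $t$, the set $K(x(t))=\{g\in\cW:\chi_i(tg)=\chi_i(t)\text{ for all }i\}$ does not depend on $x_1$, and it contains every $g\in\cW$ that fixes $t$. If it also contains some $g$ that moves $t$, then $x_g(t)\ne x_1(t)$ with probability $1/2$, violating (A2). If it contains no such $g$, then (A2) fails unless $t$ is good. Since the expected number of failures is $o(n)$, all but $o(n)$ points are good. By Theorem~\ref{th:AL}, $\sfM$ halts. \hfill$\blacksquare$

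\section{Proof of Lemma~\ref{lem:dict}}\label{app:dict}

Let $\zeta$ be a primitive complex cube root of unity. Put $g=\zeta^f$ and $\hat g(\alpha)=\E[g(e)\zeta^{-\alpha\cdot e}]$ for $\alpha\in\F_3^N$. With $|\alpha|$ denoting Hamming weight,
\[
-\tfrac12+\tfrac32\epsilon=\mathrm{Re}\,\E\bigl[g(e+\delta)\overline{g(e)}\bigr]=\sum_\alpha|\hat g(\alpha)|^2\bigl(-\tfrac12\bigr)^{|\alpha|}.
\]
Let $g_1$ be the part of the Fourier expansion with $|\alpha|=1$. Since $\sum_\alpha|\hat g(\alpha)|^2=1$ and $(-\frac12)^l+\frac12\ge\frac38$ for $l\ne1$, we get $\|g-g_1\|_2^2\le4\epsilon$.

Write $g_1=\sum_i\xi_i$, where the variables $\xi_i=a_i\zeta^{e_i}+b_i\zeta^{-e_i}$ are independent and have mean zero. They satisfy $|\xi_i|^2\le2\E|\xi_i|^2$. Expanding the fourth moment therefore gives $\E|g_1|^4\le3(\E|g_1|^2)^2\le3$. Since $g^3=1$,
\[
|1-\E g_1^3|\le\|g-g_1\|_2\,\|g^2+gg_1+g_1^2\|_2\le2\sqrt\epsilon\,(2+\sqrt3)\le8\sqrt\epsilon.
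\]
On the other hand, $\E g_1^3=\sum_i(a_i^3+b_i^3)$, whose modulus is at most $\max_{|\alpha|=1}|\hat g(\alpha)|$. So some $\alpha$ of weight one has $|\hat g(\alpha)|^2\ge1-16\sqrt\epsilon$.

For this $\alpha$, put $\lambda_b=\Pr[f(e)-\alpha\cdot e=b]$. Then
\[
|\hat g(\alpha)|^2=\tfrac32\sum_b\lambda_b^2-\tfrac12\le\tfrac32\max_b\lambda_b-\tfrac12,
\]
and hence $\max_b\lambda_b\ge1-11\sqrt\epsilon$. \hfill$\blacksquare$

\end{document}
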